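\documentclass[11pt]{amsart}

\title{A short proof of Powers' theorem for simple nuclear C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\AInn}{\operatorname{AInn}}


\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Giordano and Ng proved that two algebraically equivalent type III
representations of a separable simple nuclear C*-algebra, on a separable
Hilbert space, become quasi-equivalent once one of them is composed with an
asymptotically inner automorphism. We give a short proof from textbook facts.
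It is a back-and-forth argument with isometries, and it needs neither a
Voiculescu-type uniqueness theorem nor the conjugacy theorem of Futamura,
Kataoka and Kishimoto.
\end{abstract}

\maketitle

\section{Introduction}

Powers \cite{Powers} showed in 1967 that, for representations of a UHF algebra
on a separable Hilbert space, the generated von Neumann algebra determines the
representation up to quasi-equivalence and an automorphism of the algebra.
Bratteli \cite{Bratteli} took up the problem for AF algebras. Futamura, Kataoka
and Kishimoto \cite{FKK2} treated type III representations of certain separable
simple nuclear C*-algebras, and their question about the general case was
answered by Giordano and Ng \cite[Theorem 1.1]{GN}:

\begin{thm}\label{thm:main}
Suppose that $\pi_1,\pi_2$ are nondegenerate type III representations, on a
separable Hilbert space, of a separable simple nuclear C*-algebra $\A$. The
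following are equivalent:
\begin{enumerate}
\item $\pi_1$ and $\pi_2$ are algebraically equivalent, that is,
$\pi_1(\A)''\cong\pi_2(\A)''$.
\item For some asymptotically inner automorphism $\alpha$ of $\A$, the
representations $\pi_1\circ\alpha$ and $\pi_2$ are quasi-equivalent.
\end{enumerate}
\end{thm}

The proof in \cite{GN} has three stages. Approximately intertwining isometries
are taken from \cite[Corollary 3.5]{CGNN}. A Voiculescu-type absorption argument
turns them into unitaries. Finally, \cite[Theorem 4.1]{FKK2} is quoted to pass
from approximate unitary equivalence to an automorphism. For factors, there are
later approaches to approximate unitary equivalence in \cite{HMS} and
\cite[Appendix A]{HW}, but these do not address the last stage.
\smallskip

We go directly from the isometries to the automorphism. The point is that if
$S$ is an isometry and $q=1-SS^*$, then
\[
\exp\bigl(\tfrac{\pi}{2}(Sq-qS^*)\bigr)\,q=Sq .
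\]
So if $S^*$ is small in the strong topology, then $S$ is strongly close to a
single exponential, whose exponent almost commutes with everything that $S$ and
$S^*$ almost commute with. By convexity, this exponent can be moved from the von
Neumann algebra into the C*-algebra. This lets us reverse the direction of an
approximately intertwining isometry, at the cost of a small inner perturbation
(Proposition \ref{prop:reverse}). Repeated reversal gives two sequences of
isometries whose limits are inverse to each other.
\medskip

Section 2 constructs the isometries, and is the only place where nuclearity is
used. Section 3 proves Theorem \ref{thm:main}, and also recovers the more general
\cite[Theorem 2.8]{GN}. Besides the Hahn--Banach theorem, Kaplansky's density
theorem and elementary operator algebra theory, we use three facts.
\begin{enumerate}
\item[(F1)] The identity map of a nuclear C*-algebra is a point-norm limit of
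compositions of two completely positive maps through matrix algebras
\cite{CE}.
\item[(F2)] If $\omega$ is a pure state and $L=\{y:\omega(y^*y)=0\}$, then
$\ker\omega=L+L^*$ (Kadison; see \cite[3.13.6]{Pedersen}).
\item[(F3)] In a countably decomposable von Neumann algebra, properly infinite
projections with the same central carrier are equivalent
\cite[Corollary 6.3.5]{KR}.
\end{enumerate}
The results of \cite{GN} on extreme amenability and the Kirchberg property are
independent of Theorem \ref{thm:main}, and are not discussed here.

\section{Approximately intertwining isometries}

The method of this section is known. It is Kirchberg's way of implementing
nuclear maps into purely infinite algebras (see \cite[Section 1]{KP}), based on
the excision of pure states \cite{AAP}, and it is applied to von Neumann factors
in \cite[Section 3]{CGNN}. We give a complete proof, which allows an arbitrary
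centre and also makes the adjoints of the isometries tend to zero.

From now on, $\A$ is a separable simple nuclear C*-algebra, and $\Mul$ is a von
Neumann algebra on a separable Hilbert space $\h$. Put $\At=\A$ if $\A$ is
unital, and $\At=\A+\mathbb{C}1$ otherwise. Then $\At$ is separable and nuclear,
and $\A$ is an essential ideal of it. Nondegenerate representations of $\A$ are
extended unitally to $\At$. The extension of an irreducible representation is
faithful, so we can fix a pure state $\omega$ of $\At$ whose GNS representation
is faithful. We also fix a dense sequence $(a_j)$ in the self-adjoint part of
$\At$, and a dense sequence $(\xi_j)$ in $\h$.

\begin{df}
A unital *-homomorphism $\sigma:\At\to\Mul$ is \emph{ample} if $\Mul$ is
properly infinite and, for each nonzero $a\in\At_+$, there is an isometry
$s\in\Mul$ such that $ss^*$ lies under the support projection of $\sigma(a)$.
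\end{df}

It is enough to check this for $a\in\A_+$. Indeed, $\A$ is essential, so every
nonzero element of $\At_+$ dominates a nonzero element of $\A_+$.

\begin{lem}\label{lem:ample}
Let $\sigma:\A\to\Mul$ be a nondegenerate representation. For each nonzero
$a\in\A_+$, the support projection $p$ of $\sigma(a)$ has central carrier $1$.
If $\Mul$ is of type III, then $\sigma$ is ample.
\end{lem}

\begin{proof}
If $z$ is a central projection with $zp=0$, then $z\sigma(\A)=0$ by simplicity,
and so $z=0$. In the type III case, $p$ and $1$ are properly infinite, and
$p\sim1$ by (F3).
\end{proof}

\begin{lem}\label{lem:cpap}
For every finite $\F\subset\At$ and $\epsilon>0$, there are finitely many
elements $b_{ri},c_{ri}\in\At$ $(1\le r\le m,\ 1\le i\le n)$ such that
\[
\Bigl\|a-\sum_{r,i,j}\omega(b_{ri}^*ab_{rj})\,c_{ri}^*c_{rj}\Bigr\|<\epsilon
\qquad(a\in\F).
\]
\end{lem}

\begin{proof}
By (F1), choose completely positive maps $\gamma:\At\to M_n$ and
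$\beta:M_n\to\At$ such that
$\beta\gamma(a)=\sum_{i,j}\gamma(a)_{ij}\beta(e_{ij})$ is at distance less than
$\epsilon$ from $a$, for $a\in\F$. The matrix $[\beta(e_{ij})]$ is positive, so
we can write $\beta(e_{ij})=\sum_kc_{ki}^*c_{kj}$.

The functional $f([x_{ij}])=\sum_{i,j}\gamma(x_{ij})_{ij}$ on $M_n(\At)$ is
positive. Since the GNS representation of $\omega$ is faithful, a self-adjoint
element of $M_n(\At)$ is positive as soon as all the functionals
\[
[x_{ij}]\mapsto\sum_{i,j}\omega(b_i^*x_{ij}b_j)\qquad(b_1,\dots,b_n\in\At)
\]
are nonnegative on it. By the Hahn--Banach theorem, $f$ is a weak* limit of
finite sums of these functionals. Evaluating at $a\otimes e_{ij}$, we can
approximate the numbers $\gamma(a)_{ij}$, $a\in\F$, as closely as we wish by
$\sum_l\omega(b_{li}^*ab_{lj})$. Substitute this in the formula for
$\beta\gamma(a)$, and let $r$ run over the pairs $(k,l)$.
\end{proof}

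\begin{lem}\label{lem:excision}
Let $\sigma:\At\to\Mul$ be ample. For every finite $X\subset\At$ and $\eta>0$,
there is an isometry $s\in\Mul$ with $\|s^*\sigma(x)s-\omega(x)1\|\le2\eta$ for
all $x\in X$.
\end{lem}

\begin{proof}
By (F2), write $x-\omega(x)1=y_x+z_x^*$ with $y_x,z_x\in L$, and put
$d=\sum_{x\in X}(y_x^*y_x+z_x^*z_x)$. As $\omega(d)=0$, the element
$(\eta^2-d)_+$ is nonzero. Hence there is an isometry $s\in\Mul$ with $ss^*$
under the spectral projection of $\sigma(d)$ for $[0,\eta^2)$. Then
$s^*\sigma(d)s\le\eta^2$, so $\|\sigma(y_x)s\|\le\eta$ and
$\|\sigma(z_x)s\|\le\eta$.
\end{proof}

\begin{prop}\label{prop:isometries}
Let $\rho,\sigma:\At\to\Mul$ be unital *-homomorphisms, with $\sigma$ ample.
There are isometries $W_k\in\Mul$ such that $W_k^*\to0$ strongly and
\[
\|W_k\rho(a)-\sigma(a)W_k\|\to0\qquad(a\in\At).
\]
\end{prop}

\begin{proof}
Since $\Mul$ is properly infinite, it contains isometries $t_1,t_2,\dots$ with
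orthogonal ranges, and then $t_N^*\to0$ strongly. Given $\F$ and $\epsilon$,
take $b_{ri},c_{ri}$ from Lemma \ref{lem:cpap}. Take $s$ from Lemma
\ref{lem:excision} for the elements $b_{ri}^*ab_{r'j}$, $a\in\F$, with $\eta$ so
small that $2\eta\,(\sum_{r,i}\|c_{ri}\|)^2<\epsilon$. Put
\[
Z_N=\sum_{r,j}\sigma(b_{rj})\,s\,t_{N+r}\,\rho(c_{rj}).
\]
Then $Z_N^*\to0$ strongly as $N\to\infty$, and
\[
Z_N^*\sigma(a)Z_N=\sum_{r,r',i,j}\rho(c_{ri})^*\,t_{N+r}^*\,
\bigl[s^*\sigma(b_{ri}^*ab_{r'j})s\bigr]\,t_{N+r'}\,\rho(c_{r'j}).
\]
For $a\in\F$, replacing each bracket by the scalar $\omega(b_{ri}^*ab_{r'j})$
changes the sum by less than $\epsilon$, and kills the terms with $r\ne r'$.
Thus $\|Z_N^*\sigma(a)Z_N-\rho(a)\|<2\epsilon$ for all $a\in\F$ and all $N$.

So for each $k$ there is $Y_k\in\Mul$ with $\|Y_k^*\sigma(a)Y_k-\rho(a)\|<1/k$
for $a\in\{1,a_1,\dots,a_k\}$, and $\|Y_k^*\xi_j\|<1/k$ for $j\le k$. The
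isometries $W_k=Y_k(Y_k^*Y_k)^{-1/2}$ satisfy $\|W_k-Y_k\|\to0$. Hence
$W_k^*\to0$ strongly, and $W_k^*\sigma(a)W_k\to\rho(a)$ in norm for all
$a\in\At$. Finally, if $D_k=W_k\rho(a)-\sigma(a)W_k$, then
\[
D_k^*D_k=\rho(a^*a)-\rho(a^*)W_k^*\sigma(a)W_k-W_k^*\sigma(a^*)W_k\rho(a)
+W_k^*\sigma(a^*a)W_k ,
\]
which tends to $0$ in norm.
\end{proof}

\section{Quasi-equivalent representations}

Perturbing two representations in turn by almost central unitaries is the
strategy of Powers \cite{Powers} and Bratteli \cite{Bratteli}, and is a form of
Elliott's approximate intertwining. It is used for pure states in \cite{FKK1}
and \cite{KOS}, where an almost central exponential carries a vector to an
orthogonal one. What we add is Proposition \ref{prop:reverse}, and the
observation that the iteration can be run with isometries alone.

We begin with a version of Kaplansky's theorem that controls commutators. A
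result of this type is obtained from amenability in \cite[Section 3]{CSSWW}. For
the form needed here, the convexity argument that gives quasicentral approximate
units \cite{Arveson} is enough.

\begin{lem}\label{lem:kaplansky}
Let $\rho:\At\to\Mul$ be a unital *-homomorphism with $\rho(\At)''=\Mul$, and let
$\F\subset\At$ be finite. Suppose that $T=-T^*\in\Mul$ and
$\|[T,\rho(a)]\|<\delta$ for $a\in\F$. Then there are skew-adjoint $h_k\in\At$
such that $\|[h_k,a]\|<\delta$ for $a\in\F$, and $\rho(e^{h_k})\to e^T$ strongly.
\end{lem}

\begin{proof}
The normal extension of $\rho$ identifies $\Mul$ with a direct summand of
$\At^{**}$. Regard $T$ as an element of this summand. Then $[T,a]=[T,\rho(a)]$
has norm at most some $\delta'<\delta$, for all $a\in\F$. By Kaplansky's theorem
there are nets $h_\mu$ and $y_{\mu,a}$ in $\At$, on a common index set, which
converge weak* in $\At^{**}$ to $T$ and $[T,a]$ respectively, with
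$h_\mu^*=-h_\mu$, $\|h_\mu\|\le\|T\|$ and $\|y_{\mu,a}\|\le\delta'$. For fixed
$k$, the net
\[
\Bigl(\bigl([h_\mu,a]-y_{\mu,a}\bigr)_{a\in\F},\
\bigl(\rho(h_\mu)\xi_j-T\xi_j\bigr)_{j\le k}\Bigr)
\]
tends weakly to $0$ in the Banach space $\At^{\F}\oplus\h^k$. By the
Hahn--Banach theorem, it has convex combinations of arbitrarily small norm. So
some convex combination $h_k$ of the $h_\mu$ satisfies $\|[h_k,a]\|<\delta$ for
$a\in\F$, and $\|\rho(h_k)\xi_j-T\xi_j\|<1/k$ for $j\le k$. The sequence
$\rho(h_k)$ is bounded and converges strongly to $T$, so the exponentials also
converge strongly.
\end{proof}

\begin{prop}\label{prop:reverse}
Let $\rho,\sigma:\At\to\Mul$ be unital *-homomorphisms, with $\rho$ ample and
$\rho(\At)''=\Mul$. Let $\F\subset\At$ be a finite set of self-adjoint elements,
and let $V\in\Mul$ be an isometry with
\[
\|V\rho(a)-\sigma(a)V\|<\delta\qquad(a\in\F).
\]
Then for all finite sets $\G\subset\At$ and $\Xi\subset\h$, and every
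$\epsilon>0$, there are a skew-adjoint $h\in\At$ and an isometry $V'\in\Mul$ such
that
\begin{enumerate}
\item $\|V'\sigma(a)-\rho(e^{-h}ae^{h})V'\|<\epsilon$ for $a\in\G$;
\item $\|[h,a]\|<20\delta$ for $a\in\F$;
\item $\|V'V\xi-\xi\|<\epsilon$ for $\xi\in\Xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{prop:isometries}, with $\rho$ and $\sigma$ interchanged, gives
an isometry $W\in\Mul$ such that
\[
\|W\sigma(a)-\rho(a)W\|<\min(\delta,\epsilon)\quad(a\in\F\cup\G),\qquad
\|W^*\xi\|<\epsilon/2\quad(\xi\in\Xi).
\]
Put
\[
S=WV,\qquad q=1-SS^*,\qquad K=Sq-qS^*.
\]
For $a\in\F$, the commutators of $\rho(a)$ with $S$ and $S^*$ have norm less than
$2\delta$. Hence $\|[q,\rho(a)]\|<4\delta$ and $\|[K,\rho(a)]\|<12\delta$. The
skew-adjoint element $T=\frac{\pi}{2}K$ therefore satisfies
$\|[T,\rho(a)]\|<20\delta$.

From $qS=0=S^*q$ and $S^*S=1$ we get $Kq=Sq$ and $KSq=-q$. So
$e^{\theta K}q=(\cos\theta)q+(\sin\theta)Sq$, and in particular $e^Tq=Sq$. Thus,
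for $\xi\in\Xi$,
\[
\|(e^T-S)\xi\|=\|(e^T-S)SS^*\xi\|\le2\|V^*W^*\xi\|<\epsilon .
\]
By Lemma \ref{lem:kaplansky}, there is a skew-adjoint $h\in\At$ which satisfies
(2), and for which $\|\rho(e^h)\xi-S\xi\|<\epsilon$ when $\xi\in\Xi$. Put
$V'=\rho(e^{-h})W$. Multiplying the last inequality by the unitary
$\rho(e^{-h})$ gives (3). For (1), note that
\[
V'\sigma(a)-\rho(e^{-h}ae^h)V'=\rho(e^{-h})\bigl(W\sigma(a)-\rho(a)W\bigr).
\qedhere
\]
\end{proof}

We write $\AInn(\A)$ for the set of asymptotically inner automorphisms of $\A$.
These are the automorphisms of the form $a\mapsto\lim_{t\to\infty}u_t^*au_t$,
where $(u_t)_{t\ge0}$ is a norm-continuous path of unitaries in $\At$. Two
representations $\pi_1,\pi_2$ are quasi-equivalent when some isomorphism
$\pi_1(\A)''\to\pi_2(\A)''$ sends $\pi_1(a)$ to $\pi_2(a)$ for every $a\in\A$.

\begin{thm}\label{thm:conjugacy}
Let $\pi_1,\pi_2:\At\to\Mul$ be ample, with $\pi_1(\At)''=\pi_2(\At)''=\Mul$.
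Then there are $\alpha\in\AInn(\A)$ and a unitary $U\in\Mul$ such that
\[
U\pi_1(\alpha(a))U^*=\pi_2(a)\qquad(a\in\A).
\]
\end{thm}

\begin{proof}
We construct unitaries $w_n\in\At$, skew-adjoint elements $h_n\in\At$ and
isometries $V_n\in\Mul$, with $w_1=w_2=1$, $w_{n+2}=e^{h_n}w_n$ and $V_0=1$. Once
$w_n$ is known, put
\[
\F_n=\{a_j,\ w_na_jw_n^*:j\le n\},\qquad
\rho_n(a)=\begin{cases}\pi_1(w_n^*aw_n)&n\text{ odd},\\
\pi_2(w_n^*aw_n)&n\text{ even}.\end{cases}
\]
Each $\rho_n$ is ample and generates $\Mul$. For $n\ge1$ we require
\begin{align}
\|V_n\rho_n(a)-\rho_{n+1}(a)V_n\|&<2^{-n}&&(a\in\F_n),\label{eq:a}\\
\|[h_n,a]\|&<20\cdot2^{-n}&&(a\in\F_n),\label{eq:b}\\
\|V_{n+1}V_n\xi-\xi\|&<2^{-n}&&(\xi\in\{\xi_j,V_{n-1}\xi_j:j\le n\}).\label{eq:c}
\end{align}
Proposition \ref{prop:isometries} provides $V_1$. Suppose that
$w_1,\dots,w_{n+1}$ and $V_1,\dots,V_n$ have been chosen and that \eqref{eq:a}
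holds for $n$. Apply Proposition \ref{prop:reverse} to $\rho_n$, $\rho_{n+1}$,
$\F_n$ and $V_n$, with $\delta=2^{-n}$, $\G=\F_{n+1}$, $\epsilon=2^{-n-1}$, and
$\Xi$ the set in \eqref{eq:c}. Let $h_n$ and $V_{n+1}$ be the resulting elements.
Since $\rho_n(e^{-h_n}ae^{h_n})=\rho_{n+2}(a)$, we obtain \eqref{eq:a} for $n+1$,
together with \eqref{eq:b} and \eqref{eq:c} for $n$.

Join $w_n$ to $w_{n+2}$ by the path $e^{th_n}w_n$, $0\le t\le1$. The odd paths
concatenate to a path $(u_t)_{t\ge0}$, and the even ones to a path
$(v_t)_{t\ge0}$. We have $\|[e^{th_n},a]\|\le\|[h_n,a]\|$ for $0\le t\le1$. So by
\eqref{eq:b}, as $w$ runs along the $n$th path, both $w^*a_jw$ and $wa_jw^*$ stay
within $20\cdot2^{-n}$ of their initial values, provided $j\le n$. Hence
$u_t^*au_t$ and $u_tau_t^*$ converge for every $a\in\At$, and the same is true
for $v_t$. It follows that
\[
\alpha_1(a)=\lim_{t\to\infty}u_t^*au_t,\qquad
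\alpha_2(a)=\lim_{t\to\infty}v_t^*av_t
\]
define automorphisms of $\At$ which restrict to automorphisms of $\A$. Their
inverses are $\lim u_tau_t^*$ and $\lim v_tav_t^*$. The automorphism
$\alpha=\alpha_1\alpha_2^{-1}$ is the limit of conjugation along the path
$v_t^*u_t$, so its restriction belongs to $\AInn(\A)$.

By \eqref{eq:c}, for $j<n$,
\[
\|(V_{n+1}-V_{n-1})\xi_j\|
\le\|(1-V_nV_{n-1})\xi_j\|+\|(V_{n+1}V_n-1)V_{n-1}\xi_j\|<3\cdot2^{-n}.
\]
So $V_{2k+1}\to U$ and $V_{2k}\to U'$ strongly, for some isometries
$U,U'\in\Mul$. By \eqref{eq:c} again, $UU'=\lim V_{2k+1}V_{2k}=1$, and thus $U$
is unitary. Letting $n\to\infty$ through odd values in \eqref{eq:a} gives
$U\pi_1(\alpha_1(a))=\pi_2(\alpha_2(a))U$ for each $a=a_j$, and hence for all
$a\in\At$. Now replace $a$ by $\alpha_2^{-1}(a)$.
\end{proof}

In particular, $\pi_1$ and $\pi_2$ are approximately unitarily equivalent in
norm. This is an input to the argument of \cite{GN}, whereas here it comes out at
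the end.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\pi_1(\alpha(\A))''=\pi_1(\A)''$, (2) implies (1). Conversely, let
$\Mul=\pi_1(\A)''$ and let $\Phi:\pi_2(\A)''\to\Mul$ be an isomorphism. As $\Phi$
is normal, $\Phi\circ\pi_2$ is nondegenerate and generates $\Mul$. Both $\pi_1$
and $\Phi\circ\pi_2$ are ample by Lemma \ref{lem:ample}. Theorem
\ref{thm:conjugacy} gives $\alpha\in\AInn(\A)$ and a unitary $U\in\Mul$ such that
the isomorphism $x\mapsto\Phi^{-1}(UxU^*)$ sends $\pi_1(\alpha(a))$ to
$\pi_2(a)$ for every $a\in\A$.
\end{proof}

The type III hypothesis served only to check ampleness. The same proof therefore
covers the other cases of \cite[Theorem 2.8]{GN}.

\begin{cor}
Conditions (1) and (2) of Theorem \ref{thm:main} are equivalent for any
nondegenerate representations $\pi_1,\pi_2$ of $\A$ such that $\Mul=\pi_1(\A)''$
has separable predual, in each of the following cases:
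\begin{enumerate}
\item[(a)] $\A$ is purely infinite;
\item[(b)] $\Mul$ has no summand of type II;
\item[(c)] $\A$ is unital and $\Mul$ has no summand of type $\mathrm{II}_1$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\A$ is an algebra of compact operators, all its nondegenerate
representations are quasi-equivalent, so assume that it is not. Represent $\Mul$
on a separable Hilbert space. It suffices to show that every nondegenerate
$\sigma:\A\to\Mul$ is ample. Let $p$ be the support projection of $\sigma(a)$,
where $0\ne a\in\A_+$. By Lemma \ref{lem:ample} and (F3), we need only show that
$p$ is properly infinite, for then so is $1$.

If it is not, there is a nonzero central projection $z$ such that $zp\Mul p$ is
finite. Shrinking $z$, we may assume that $zp\Mul p$ is of type $\mathrm{I}_n$ or
of type $\mathrm{II}_1$. The map $z\sigma$ embeds the simple C*-algebra
$\mathcal{D}=\overline{a\A a}$ in $zp\Mul p$. In type $\mathrm{I}_n$, the algebra
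$\mathcal{D}$ has a nonzero finite-dimensional representation, and so is a
matrix algebra. Then the simple algebra $\A$ has a projection $e\neq 0$ with
$e\A e=\mathbb{C}e$, and is an algebra of compact operators, contrary to our
assumption.

Hence $zp\Mul p$ is of type $\mathrm{II}_1$, and $z\Mul$ is of type II. This
contradicts (b). In case (a), $\mathcal{D}$ contains an infinite projection,
which is impossible inside a finite algebra. In case (c), write
$1=\sum_{k=1}^mx_k^*ax_k$ with $x_k\in\A$. Then $z$ is the supremum of the
supports of the $m$ elements $z\sigma(x_k^*ax_k)$, each of which is subequivalent
to $zp$. So $z$ is finite, and $z\Mul$ is a summand of type $\mathrm{II}_1$, a
contradiction.
\end{proof}

\end{document}
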